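\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\al}{\underline{\alpha}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The general nonuple point formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The class of the $(i+1)$-tuple points of a map $M^m\to N^{m+\ell}$ is governed by a residue polynomial in the Chern classes of the map. Marangell and Rim\'anyi proved for $i\le6$, and conjectured for all $i$, that this polynomial is a multiple of the Thom polynomial of $A_i$ in relative dimension $\ell-1$. We find the correct identity for nine points and every $\ell$. It has two explicit additional terms, coming from algebras with Hilbert functions $(1,4,4)$ and $(1,5,3)$. For every $i$ and $\ell$ we also prove that the conjecture gives the right coefficient for each Chern monomial whose indices exceed $\ell$ by at most $11$ in total. The bound $11$ is optimal.
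\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic map $f:M^m\to N^{m+\ell}$ of compact complex manifolds, with $\ell\ge1$. If $f$ satisfies suitable transversality conditions, the classes of its multiple point loci obey universal identities. By a theorem of Kazarian \cite{Ka}, the identity for $(i+1)$-tuple points has one new ingredient, the residue polynomial $R_{A_0^{i+1}}(\ell)$. This is a polynomial of degree $i\ell$ in the classes $c_j=c_j(f^*TN-TM)$. A formula is called \emph{general} if it holds for all $\ell$, with no restriction on the corank of the map.

Marangell and Rim\'anyi \cite[Theorem 5.1]{MR} obtained general formulas for up to seven points by proving
\begin{equation}\label{MR}
R_{A_0^{i+1}}(\ell)=(-1)^i\,i!\,R_{A_i}(\ell-1)
\end{equation}
for $i\le6$. Here $R_{A_i}(\ell-1)$ is the Thom polynomial of the Morin singularity $A_i$ in relative dimension $\ell-1$. Their interpolation argument stops where moduli of singularities appear, and they conjectured (\ref{MR}) for all $i$. The preprint \cite[Theorem 1.2]{BS2} of B\'erczi and Szenes asserts this conjecture, in another normalization. The argument there uses that the punctual limits of multiple points are limits of curvilinear schemes. For nine points this is not so, and (\ref{MR}) needs to be corrected.

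Our main result, Theorem \ref{main}, computes the whole correction for nine points. One term is $144\cdot8!$ times the Thom polynomial of a family of corank four singularities. The other is an excess intersection term, carried by a family of corank five singularities. Both are written down as coefficients of explicit rational functions.

Our second result, Theorem \ref{depth}, concerns any number of points. Define the \emph{depth} of a monomial $c_{\mu_1}c_{\mu_2}\cdots$ to be $\sum_j\max(\mu_j-\ell,0)$. We prove that for all $i$ and $\ell$ the two sides of (\ref{MR}) agree in depth at most $11$. The nonuple point formula shows that they can differ in depth $12$. In Section \ref{another} we derive general formulas for the multisingularities $A_1A_0^{i-1}$, $i\le8$.

The method has three ingredients. (i) As in \cite{MR}, we evaluate on stable germs with one trivial target weight. This turns the residue polynomial into an Euler class on a Hilbert scheme. (ii) The trace localizes this class to the punctual schemes. On surfaces this idea appears in the work of Haiman \cite{Ha}, and the resulting relation between cycles is due to Lehn \cite{Le}. (iii) Erman and Velasco \cite{EV} determined the smoothable algebras with Hilbert function $(1,5,3)$. We find the normal bundle of their family, outside codimension two.

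We do not obtain an explicit correction for ten or more points. Nor do we compute $R_{A_8}$ itself; for the Morin Thom polynomials see \cite{BS1}.

\section{Multisingularities and Hilbert schemes}

Cohomology and Chow groups have rational coefficients, and degrees are complex degrees. We use intersection theory as in \cite{Fu,EG}.

\subsection{Residue polynomials}
Let $\al=(\alpha_1,\dots,\alpha_r)$ be a list of contact singularities. Take the closure of the set of points of type $\alpha_1$ whose fiber has type $\al$. Its class, multiplied by the number of permutations preserving $(\alpha_2,\dots,\alpha_r)$, is denoted by $m_{\al}$. Put $n_{\al}=f_!m_{\al}$. Kazarian's theorem \cite{Ka} provides unique polynomials $R_{\al}(\ell)$, independent of the order of the $\alpha_j$, such that
\begin{equation}\label{kaz}
m_{\al}=R_{\al}+\sum_{1\in S\subsetneq\{1,\dots,r\}}R_{\al_S}\,f^*n_{\al_{\bar S}}
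\end{equation}
for admissible maps. See \cite{Oh} for an algebraic treatment. The formula also applies to a stable germ, in equivariant cohomology with respect to a compact group of symmetries \cite[Section 3.1]{MR}. This is the form we use.

\subsection{Punctual schemes}\label{punctual}
Fix $i\ge1$ and let $T=\C^m$. A finite subscheme of $T$ is \emph{smoothable} if it is a limit of reduced ones. This depends only on its algebra, and can be checked on each connected component (see \cite{CEVV}). Let $H$ be the variety of smoothable subschemes $Z\subset T$ of length $i+1$ that contain the origin. It is irreducible of dimension $im$.

Let $B$ be the rank $i$ bundle on $H$ whose fiber is the ideal of the origin in $\OO_Z$. The trace of multiplication on $\OO_Z$ defines a section $\tau$ of $B^*$. A nonzero idempotent has nonzero trace, so the zero set $P$ of $\tau$ consists of the schemes supported at the origin. It is projective. Let
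$$\Theta\in A^{\GL(T)}_{i(m-1)}(P)$$
be the localized Euler class of $\tau$ \cite[Section 14.1]{Fu}. Its image in $H$ is $e(B^*)\cap[H]$.

We will compare different values of $m$ through the following \emph{charts}. Write $T=\C^e\oplus\C^{m-e}$. The schemes that are embedded by the projection to $\C^e$ are graphs. They form an open subset of $H$, which is the total space of $B\otimes\C^{m-e}$ over the corresponding variety for $\C^e$. On it $B$, $\tau$ and $\Theta$ are pullbacks.

Each component of $P$ has dimension at least $i(m-1)$, a bound due to Gaffney \cite{Ga}. It is preserved by the connected group of jets of coordinate changes, so it is a union of isomorphism classes. Suppose that its general member has embedding dimension $e$. The charts then show that
\begin{equation}\label{bound}
\text{the corresponding family in $\C^e$ has dimension at least } i(e-1).
\end{equation}

The curvilinear schemes, those with algebra $\C[x]/(x^{i+1})$, form an open subset of $P$. Its closure $C$ is a component of dimension $i(m-1)$. Let $P'$ be the union of the other components.

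\begin{lemma}\label{one}
We have $\Theta=[C]+\xi$, where $\xi$ comes from a class on $P'$.
\end{lemma}

\begin{proof}
Near a curvilinear point, in suitable linear coordinates, $H$ consists of the ideals
$$(x_1p(x_1),\ x_2-x_1p_2(x_1),\ \dots,\ x_m-x_1p_m(x_1)),$$
with $p$ monic of degree $i$ and $\deg p_j<i$. In the basis $x_1,\dots,x_1^i$ of $B$, the components of $\tau$ are the first $i$ power sums of the roots of $p$. These are part of a coordinate system. Hence $\Theta$ is the fundamental class on $P\setminus P'$, and the claim follows by excision.
\end{proof}

\section{Calculation of $R_{A_0^{i+1}}$}

\subsection{Interpolation}
Let $E=\C^{m+\ell-1}$, and work equivariantly for $\GL(T)\times\GL(E)$. A polynomial in the $c_j$ is determined by its value at $c=c(E-T)$ for large $m$. Let $J$ be the space of polynomials on $T$ without constant term, of degree at most a large fixed number. It surjects onto every fiber of $B$.

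\begin{proposition}\label{integral}
For $c=c(E-T)$ we have
$$R_{A_0^{i+1}}(\ell)=(-1)^i\,i!\int_\Theta e(B\otimes E),\qquad
R_{A_i}(\ell-1)=\int_Ce(B\otimes E).$$
\end{proposition}

\begin{proof}
Let $\tilde H=\{(Z,\psi)\in H\times(J\otimes E):\psi|_Z=0\}$. This is a subbundle of a trivial bundle on $H$, with quotient $B\otimes E$. Its restriction to $C$ maps birationally onto the closure of the $A_i$ locus in $J\otimes E$. This proves the second formula.

For the first, choose positive integers $d_j$ and let $\psi_0=(x_1^{d_1},\dots,x_m^{d_m},0,\dots,0):T\to E$. This map is equivariant for a compact torus with weights $t_j$ on $T$, and weights $d_jt_j,\beta_1,\dots,\beta_{\ell-1}$ on $E$. Consider the germ at $(0,\psi_0,0)$ of
$$F(x,\psi,g)=(\psi(x),g(x),\psi,g),\qquad \psi\in J\otimes E,\quad g\in J,$$
with weight $0$ on the coordinate $g(x)$. It has relative dimension $\ell$ and Chern class $c(E-T)$. It is stable, because $J$ and the constants span the local algebra of $\psi_0$.

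The fixed points $(0,\epsilon,\psi_0,0)$, $\epsilon\ne0$, are not in the image of $F$. Restriction from an invariant ball to a fixed point is an isomorphism in equivariant cohomology. Therefore $F_!=0$, and (\ref{kaz}) becomes
\begin{equation}\label{mR}
m_{\al}(F)=R_{\al}(\ell).
\end{equation}

Replace $\psi$ by $\psi(x+\cdot)-\psi(x)$, and do the same with $g$. In these source coordinates the $(i+1)$-tuple locus is the product of $T$ with the set of pairs $(\psi,g)$ whose zero scheme near the origin is reduced of length $i+1$.

Fix an invariant ball about the origin of $T$. Let $U$ be an invariant ball about $\psi_0$, so small that no $\psi\in U$ vanishes on the boundary of the first ball. Let $\tilde H_U\subset\tilde H$ be the open set where $\psi\in U$ and $Z$ lies in the first ball. The projection $\pi:\tilde H_U\to U$ is proper. The condition $g|_Z=0$ defines a subbundle of $\tilde H_U\times J$ with quotient $B$. A reduced scheme $Z$ is exactly the zero scheme of $m+\ell>m$ general equations of $Z$. So this subbundle maps with degree one onto the closure of the above set of pairs. Hence
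\begin{equation}\label{euler}
R_{A_0^{i+1}}(\ell)=i!\,\pi_*\big(e(B)\cap[\tilde H_U]\big).
\end{equation}

The class $e(B)\cap[\tilde H]$ is $(-1)^i$ times the image of the pullback of $\Theta$ to $\tilde H|_P$. The part of $\tilde H|_P$ over $U$ lies in $\tilde H_U$. So (\ref{euler}) is the first formula for our choice of weights. As the $d_j$ vary, these weights are Zariski dense among all weights.
\end{proof}

Thus the two sides of (\ref{MR}) differ by $(-1)^i\,i!\,\Delta_i(\ell)$, where
\begin{equation}\label{delta}
\Delta_i(\ell)=\int_\xi e(B\otimes E).
\end{equation}

\subsection{Small embedding dimension}

\begin{lemma}\label{three}
Let $Z$ be a general member of a component of $P'$. Its embedding dimension is at least $3$. If it equals $3$, the quadratic parts of the equations of $Z$ in $\C^3$ are all multiples of one square.
\end{lemma}

\begin{proof}
Planar punctual schemes lie in $C$, by Brian\c con's theorem \cite{Br}. Suppose that the embedding dimension is $3$, and take $T=\C^3$. By (\ref{bound}), the pairs $(Z,g)$ with $Z$ in our family, $g\in J$ and $g|_Z=0$ form a variety of dimension at least $\dim J+i$. Such a $g$ has no linear part. So the general fiber of the projection $(Z,g)\mapsto g$ has dimension at least $i+3$.

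Suppose that a general $Z$ has an equation with quadratic part of rank at least $2$. A general equation has an isolated singularity by Bertini's theorem, and so defines a Kleinian singularity $\C^2/\Gamma$ of type $A$. By \cite[Theorem 1.1]{CGGS}, a symplectic resolution of $\operatorname{Sym}^{i+1}(\C^2/\Gamma)$ maps onto the Hilbert scheme of $i+1$ points of $\C^2/\Gamma$, compatibly with the Hilbert--Chow map. Symplectic resolutions are semismall \cite{Kal}. So the punctual Hilbert scheme of the singularity has dimension at most $i+1$, a contradiction.

Finally, a linear space of quadratic forms of rank at most $1$ has dimension at most $1$.
\end{proof}

\section{General nonuple point formula}

For a Laurent series of degree $0$ in $z_1,\dots,z_8$, let $\langle\,\cdot\,\rangle_\ell$ denote the linear substitution
$$z_1^{a_1}\cdots z_8^{a_8}\longmapsto c_{\ell+a_1}\cdots c_{\ell+a_8},\qquad c_0=1,\quad c_{<0}=0.$$
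Only finitely many terms survive. For $e=4,5$ put
$$K_e=\frac{(z_1\cdots z_e)^{e-1}}{(z_{e+1}\cdots z_8)^{\binom{e+1}2-7}}\cdot
\frac{\prod_{1\le j<k\le8}(1-z_j/z_k)}{\prod_{1\le j\le k\le e<l\le8}\big(1-(z_j+z_k)/z_l\big)},$$
with the last denominator expanded in geometric series. Further, put
$$v=z_1+\dots+z_5,\qquad w=z_6+z_7+z_8,$$
$$\sigma=\frac1{24}\Big((5w-6v)^3-\sum_{1\le j\le5<l\le8}(w-2z_j-2z_l)^3\Big).$$

\begin{theorem}\label{main}
For every $\ell\ge1$,
$$R_{A_0^9}(\ell)=8!\,\Big(R_{A_8}(\ell-1)+144\,\langle K_4\rangle_\ell
+36\,\big\langle(13w-16v)\,\sigma K_5\big\rangle_\ell\Big).$$
\end{theorem}

We first find the components of $P'$, and then describe $H$ near them. The proof is completed in Section \ref{proof}.

\subsection{The components}
Parameter counts of the following kind are familiar from \cite{IE,CEVV}.

\begin{lemma}\label{components}
If $i\le7$, then $P=C$. If $i=8$, a general member of a component of $P'$ has Hilbert function $(1,4,4)$ or $(1,5,3)$.
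\end{lemma}

\begin{proof}
Let $(1,e,h_2,h_3,\dots)$ be the Hilbert function of such a general member. Put $Q=\binom{e+1}2$ and $r=i-e$. We count parameters in $\C^e$ and compare with (\ref{bound}). If $e=3$, Lemma \ref{three} leaves only $(1,3,5)$, which has $5<16$ parameters. So $e\ge4$ and $r\le4$.

If $h_3=0$, there are $r(Q-r)$ parameters. This is less than $(e+r)(e-1)$ for $r\le2$. The Grassmannian of type $(1,4,3)$ has exactly the required dimension $21$, but its general member is not smoothable \cite{IE,CEVV}. The two types in the statement remain.

Now let $h_3>0$. We use the inverse system $L=\OO_Z^*$. This is a space of polynomials in $e$ variables, closed under differentiation and containing all polynomials of degree at most $1$. Its leading forms of degree $j$ span a space of dimension $h_j$. Since $h_j=1$ implies $h_{j+1}\le1$, there are four cases.

(a) \emph{Type $(1,e,1,\dots,1)$.} The leading forms of degree at least $2$ are powers of a linear form $x$. Complete it to coordinates $x,y_k$. Modulo degree $\le1$, the space $L$ is spanned by the $\partial_x^jG$, $0\le j<r$, where we normalize $G(x,0)=x^{r+1}$. Write $\partial_{y_k}G\equiv\sum_{j=1}^{r-1}a_{kj}\partial_x^jG$ modulo degree $\le1$. By induction on the degree in $y$, the $a_{kj}$ determine all terms of $G$ of degree at least $3$. Counting $x$, the $a_{kj}$ and the quadratic terms gives at most $r(e-1)+Q-1<i(e-1)$ parameters.

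(b) \emph{Type $(1,4,2,2)$.} A general leading cubic is not a cube. So it has two essential variables, and its derivatives span the pencil of leading quadrics. Such a pencil of binary quadrics has $4+2$ parameters. It determines the leading cubics, which are the binary cubics annihilated by a quadratic operator. The quadratic terms of two cubic elements of $L$ add $2\cdot8$ parameters. The total is $22<24$.

(c) \emph{Type $(1,4,2,1,1)$.} Here $L$ is determined by a pencil $\langle x^2,q\rangle$ and an element $x^4+G_3+G_2$. We may assume that $G_3$ has no $x^3$ term. The derivatives $\partial_{y_k}G_3$ lie in the pencil. The form $x$ has $3$ parameters, and $G_2$ has $8$ modulo the pencil. If all these derivatives are multiples of $x^2$, then $G_3$ and the pencil add $3+8$ parameters. Otherwise $G_3$ determines the pencil, and $G_3=x^2y'+axy^2+by^3$ with $y,y'$ linear in the $y_k$. This adds $7$ parameters. The total is at most $22<24$.

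(d) \emph{Type $(1,e,h,1)$ with $h=2,3$.} Suppose that the leading cubic has $p\le h$ essential variables. Choosing it, the other quadrics, and its quadratic term takes
$$p(e-p)+\binom{p+2}3-1+(h-p+1)(Q-h)$$
parameters. For $(e,h)=(4,2)$ this is at most $19<21$, and for $(5,2)$ it is at most $30<32$. For $(4,3)$ it is $24,21,19$ when $p=1,2,3$.

One irreducible family, with $24$ parameters, is left. Modulo degree $\le1$ it is given by
$$L=\langle\phi_1,\phi_2,\phi_3,x^2\rangle,\qquad \phi_1=q_1,\quad\phi_2=q_2,\quad\phi_3=x^3+q_3,$$
where the $q_j$ are quadrics. It suffices to show that its general member is not smoothable. We use a form of Strassen's equations (see \cite{Ot}). For an algebra $A$ and $\phi_1,\phi_2,\phi_3\in A^*$, consider the linear system
\begin{equation}\label{strassen}
a_j\phi_k=a_k\phi_j\quad(1\le j<k\le3),\qquad (a_1,a_2,a_3)\in A^3.
\end{equation}
For $A=\C^9$ the solutions form a space of dimension at least $9$. By semicontinuity the same holds for every smoothable $A$ of length $9$.

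In our case let $s_1,s_2,s_3,u\in\mm^2$ be dual to $\phi_1,\phi_2,\phi_3,x^2$. Then $s_j\phi_k=\delta_{jk}$, $u\phi_1=u\phi_2=0$ and $u\phi_3=3x$. Write $a_j=\lambda_j+v_j+b_ju+s_j'$, with $\lambda_j,b_j$ scalars, $v_j$ linear, and $s'_j\in\langle s_1,s_2,s_3\rangle$. The constant terms of (\ref{strassen}) leave $6$ parameters for the $s'_j$. The terms of degree at least $2$ give $\lambda_j=0$ and $x(v_1)=x(v_2)=0$.

Identify quadrics with their Hessian matrices. Take $q_1=1$, take $q_2=\Lambda$ diagonal with distinct entries, and let $x$ be a vector that is not an eigenvector of $\Lambda$. The linear terms of (\ref{strassen}) are
$$v_2=\Lambda v_1,\qquad v_3=q_3v_1+3b_1x,\qquad \Lambda v_3=q_3v_2+3b_2x.$$
So $v_1$ lies in the plane $\langle x,\Lambda x\rangle^\perp$, and $[\Lambda,q_3]v_1=3b_2x-3b_1\Lambda x$. The commutator can be any skew matrix. Choose it to be nondegenerate on that plane. Then $v_1=0$, and so $b_1,b_2,v_2,v_3$ vanish as well. Only $b_3$ is free. The solution space has dimension $7<9$.
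\end{proof}

In particular (\ref{MR}) holds for $i\le7$. We will also need the following consequence.

\begin{corollary}\label{divisor}
Among the smoothable subschemes of $T$ of a fixed length at most $9$, those that are neither reduced nor a double point plus simple points have codimension at least $2$.
\end{corollary}

\begin{proof}
A connected component of length $i+1$ imposes $im-\dim P$ conditions. This number is $i$ for $i\le7$, and is at least $4$ for $i=8$.
\end{proof}

\subsection{Nets of quadrics}
From now until the end of the section, $i=8$ and $e\in\{4,5\}$. Let $V=(\C^e)^*$. An ideal $I$ of Hilbert function $(1,e,8-e)$ in $\C^e$ is homogeneous, and is given by a quotient $q:S^2V\to W$ of rank $8-e$. Let $\Gr_e$ be the Grassmannian of these quotients, and let $\YY_e\subset\Gr_e$ be the smoothable locus. Thus $\dim\Gr_4=24$ and $\dim\Gr_5=36$.

For $e=5$ we regard $q$ as a net $\langle q_0,q_1,q_2\rangle$ of symmetric matrices. It defines a skew form on the $15$-dimensional space $V\otimes W$, with values in $\det W$:
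\begin{equation}\label{skew}
(a\otimes s,\ b\otimes s')\longmapsto q(ab)\wedge s\wedge s'.
\end{equation}
Erman and Velasco proved that $\YY_5$ is irreducible, and that it is the set where (\ref{skew}) has rank at most $12$ \cite[Theorems 1.2 and 1.4, Proposition 3.1]{EV}. For a net $\langle1,X,Y\rangle$, row and column operations split (\ref{skew}) into an invertible block of size $10$ and the block $\Omega=[X,Y]$.

\begin{lemma}\label{nets}
The variety $\YY_5$ has dimension $33$. Outside a closed subset of codimension at least $2$ in $\YY_5$, the following hold.
\begin{enumerate}
\item The kernel $\mathcal K$ of (\ref{skew}) has rank $3$, and the Pfaffian degeneracy scheme is smooth with normal bundle $\Lambda^2\mathcal K^*\otimes\det W$.
\item The space $\Hom(I,\OO_Z)$ vanishes in degrees less than $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the nets consisting of singular matrices have codimension at least $6$ in $\Gr_5$. If all members have rank at most $3$, the codimension is at least $9$. Otherwise we may take $q_0$ of rank $4$, which is one condition. Let $a$ span its kernel, and let $q'\in\langle q_1,q_2\rangle$. The coefficients of $t$ and $t^2$ in $\det(q_0+tq')$ show that $q'(a,a)=0$, and that $q'a$ is isotropic for the inverse of $q_0$ on $V/a$. These are $2+3$ further conditions.

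Next consider the nets $\langle1,X,Y\rangle$. The skew matrices of rank at most $2$ form an irreducible cone of dimension $7$ that spans $\mathfrak{so}_5$. Let $n$ be the dimension of the centralizer of $X$ in $\mathfrak{so}_5$. The map $Y\mapsto[X,Y]$ has image of codimension $n$ and kernel of dimension $5+n$.

Where $n=0$, the commutator map is a submersion. The preimage of the cone then has dimension $27$, hence codimension $3$, and (1) holds off the preimage of the vertex. Suppose that $n>0$. Then $X$ has a multiple eigenvalue, and its orthogonal orbit has dimension $10-n$. Similar symmetric matrices are orthogonally similar, so there are finitely many orbits for each characteristic polynomial. These $X$ therefore have at most $14-n$ parameters. A proper subspace meets the cone in dimension at most $6$. So the pairs $(X,Y)$ in question have at most $(14-n)+(5+n)+6=25$ parameters. This proves (1) and the dimension statement.

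For (2), discard also the nets that contain a square, or two independent members of rank at most $2$. These have at most $28$ parameters. Suppose that a nonzero cubic has all its derivatives in the net. If it has three essential variables, all members of the net are singular. If it has fewer, the net contains a square. So there is no such cubic, and $I$ is generated by $I_2$.

A homomorphism of degree $-2$ is thus determined by a functional on $I_2$. Extend it to a symmetric form $\gamma$ on $V$. Let $a,c$ be nonzero vectors with $q(ac)=0$. There is $b$, independent of $a$, with $q(bc)=0$. The relation $b(ac)=a(bc)$ gives $\gamma(a,c)=0$. Hence $\gamma c=\sum f_k(c)q_kc$ wherever the vectors $q_kc$ are independent. They are dependent only on the kernels of the members of the net, whose union has dimension at most $2$ in $\mathbb P^4$. So the $f_k$ extend to regular functions on $\mathbb P^4$, and are constant. Therefore $\gamma$ lies in the net, and vanishes on $I_2$.
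\end{proof}

\begin{lemma}\label{tangent}
For general $I\in\YY_5$ we have $\dim\Hom(I,\OO_Z)_{-1}\le12$.
\end{lemma}

\begin{proof}
By semicontinuity it is enough to treat one net $\langle q_0,q_1,q_2\rangle=\langle1,X,Y\rangle$. Take $X$ diagonal with distinct entries $x_j$. Take a general $\Omega$ of rank $2$, with image $U$. The equation $[X,Y]=\Omega$ determines the off-diagonal entries of $Y$, and they are nonzero. The diagonal of $Y$ is free, so $Yu$ is arbitrary for any given vector $u$ without zero entries. Also $\dim(U+XU)=4$. For a general diagonal, therefore, $U+XU+YU=V$, and $u,Xu,Yu$ are independent for general $u\in U^\perp=\ker\Omega$.

Let $\theta$ be a homomorphism of degree $-1$. On $I_3=S^3V$ it has three components $G^0,G^1,G^2$, which are symmetric trilinear forms. Let $G_c$ be the matrix of $G^0(\cdot,\cdot,c)$. The map $bc\mapsto G_cb$ extends $\theta|_{I_2}$, so $G^0$ determines $\theta$. For fixed $a$, the functional $bc\mapsto G^j(a,b,c)-q_j(a,G_cb)$ vanishes on $I_2$, so it lies in the net. Antisymmetrize in $a,b$. We obtain vectors $a_k,b_k$ such that for all $c$
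\begin{equation}\label{comm}
[X,G_c]=\sum_{k=0}^2a_k\wedge q_kc,\qquad [Y,G_c]=\sum_{k=0}^2b_k\wedge q_kc,
\end{equation}
where $a\wedge b=ab^t-ba^t$. We bound the dimension of the space of solutions $(G^0,a_k,b_k)$.

For distinct indices $j,k,l$ the first equation reads
$$(x_j-x_k)G^0_{jkl}=(a_2)_jY_{kl}-(a_2)_kY_{jl}.$$
Multiply by $x_l$ and sum cyclically. This gives $a_2\wedge\Omega=0$ in $\Lambda^3V$, that is, $a_2\in U$. Apply the same argument to the pair $(X+tY,Y)$ for general $t$. It gives $a_2+t(b_2-a_1)-t^2b_1\in U$. Hence $(a_1,a_2,b_1,b_2)$ lies in a space of dimension $5+3\cdot2=11$.

Suppose that these four vectors vanish. The Jacobi identity gives
$$[\Omega,G_c]=[X,b_0\wedge c]-[Y,a_0\wedge c].$$
Evaluate both sides as quadratic forms at $u\in\ker\Omega$. The left side is zero and $c$ is arbitrary, so
$$\langle Xb_0-Ya_0,u\rangle\,u-\langle b_0,u\rangle\,Xu+\langle a_0,u\rangle\,Yu=0.$$
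Thus $a_0$, $b_0$ and $Xb_0-Ya_0$ lie in $U$. So $(a_0,b_0)$ is in the kernel of a surjection $U^2\to V/U$, which is a line.

If also $a_0=b_0=0$, then every $G_c$ commutes with $X$ and $Y$, and hence is scalar. The symmetry of $G^0$ then forces $G^0=0$. The total dimension is at most $11+1$.
\end{proof}

\subsection{The localized Euler class}
In this subsection $T=\C^e$. For $e=5$ we write $v=c_1(V)$ and $w=c_1(W)$.

\begin{proposition}\label{local}
We have $\YY_4=\Gr_4$. There are dense invariant subsets $\YY_e^\circ\subset\YY_e$, smooth and open in $P$, such that $\YY_5\setminus\YY_5^\circ$ has codimension at least $2$ in $\YY_5$, and
$$\Theta|_{\YY_4^\circ}=144\,[\YY_4^\circ],\qquad
\Theta|_{\YY_5^\circ}=36\,(13w-16v)\cap[\YY_5^\circ].$$
\end{proposition}

The smoothability of type $(1,4,4)$ is known, see \cite[Proposition 4.2]{GKS}. It also comes out of the proof.

\begin{proof}
\emph{Step 1: a vector bundle.} Let $\XX_e$ be the variety of smoothable schemes $Z\subset\C^e$ of length $9$ with barycenter $0$, such that the polynomials of degree $\le1$ inject into $\OO_Z$ and those of degree $\le2$ surject onto it. It is irreducible of dimension $8e$. Passing to top degree forms gives a retraction $\XX_e\to\YY_e$.

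In the monomial charts of the Hilbert scheme all coordinates have nonnegative weight under dilations (see \cite[Section 3]{EV}). So the retraction is an affine morphism whose fibers are weighted cones. The tangent space to the fiber at $I$ lies in $\Hom(I,\OO_Z)_{<0}$. Where this space is concentrated in degree $-1$, Nakayama's lemma shows that the relative coordinate ring is generated in weight $1$. There $\XX_e$ embeds locally in a vector bundle of weight $1$. Its fiber lies in the subspace of $\Hom(I,\OO_Z)_{-1}$ given by the vanishing of the barycenter. Translations show that this subspace has codimension $e$.

For $e=4$ consider $I=(x_1,x_2)^2+(x_3,x_4)^2$. This is a product of two planar schemes of length $3$, so it is smoothable. The tangent space at each factor has dimension $6$ and degree $-1$. The space $\Hom(I,\OO_Z)$ is the sum of these two spaces, each tensored with the algebra of the other factor. So its negative part has dimension $12$ and degree $-1$. By semicontinuity, the general fiber of $\XX_4$ lies in a linear space of dimension at most $8$. Since $\dim\XX_4=32$, we get $\YY_4=\Gr_4$, and $\XX_4$ is generically a vector bundle of rank $8$.

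For $e=5$ the general fiber has dimension $40-33=7$. It is a linear space by Lemmas \ref{nets} and \ref{tangent}. On a smooth base, a rational map to a Grassmannian is defined outside codimension $2$. Since $\XX_5$ is irreducible, Lemma \ref{nets} shows that it is a vector bundle of rank $7$ outside codimension $2$ in $\YY_5$.

Remove also the intersections of $\YY_e$ with the other components of $P$. For $e=5$ these components have dimension $32$ by Lemma \ref{components}, so the intersections have dimension at most $31$. We obtain $\YY_e^\circ$, and an equivariant vector bundle $\NN=\XX_e|_{\YY_e^\circ}$. A punctual scheme stays in its component of $P$ under dilations. So the punctual members of $\NN$ form exactly the zero section.

\emph{Step 2: the Euler class.} The universal family over $\NN$ is finite and flat of degree $9$. It is reduced, because its general fiber is. Moving the marked point to the origin identifies it with an open subset of $H$. There $B$ is pulled back from the bundle $\OO_Z/\C$, which restricts to $V\oplus W$ on the zero section. Push $\Theta$ forward to $\NN$ and restrict to the zero section. This gives
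\begin{equation}\label{self}
e(\NN)\,\Theta=9\,e(V^*)\,e(W^*)\qquad\text{on }\YY_e^\circ.
\end{equation}

Let an extra factor $\C^*$, with parameter $t$, act by dilations. It acts trivially on $\YY_e^\circ$, and adds $t,t,2t$ to the Chern roots of $\NN,V^*,W^*$. For $e=4$, the coefficient of $t^8$ in (\ref{self}) gives $\Theta=9\cdot2^4$. For $e=5$, the class $\Theta$ has degree $1$ and becomes $\Theta+at$ for a number $a$. So
$$\big(t^7+c_1(\NN)t^6+\cdots\big)(at+\Theta)=72\big(t^8-(v+w/2)t^7+\cdots\big).$$
It follows that $a=72$ and
\begin{equation}\label{theta5}
\Theta=-72\,\big(v+w/2+c_1(\NN)\big).
\end{equation}

\emph{Step 3: the class $c_1(\NN)$ for $e=5$.} Let $\omega$ be a constant volume form on the space $T^8$ of ordered $9$-tuples with barycenter $0$. Its square descends to a nowhere vanishing bicanonical form on the locus of reduced schemes in $\NN$. By Corollary \ref{divisor}, the only divisor outside this locus is the one where two points collide.

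Write the difference of these two points as $\epsilon\,(1,u_2,\dots,u_5)$. Then $\delta=\epsilon^2$ is a local equation of the divisor, and $\omega$ has the factor $\epsilon^4d\epsilon=\frac12\epsilon^3d\delta$. So $\omega^2$ vanishes to order $3$. The discriminant of the trace form is an invariant section of $(\det\OO_Z)^{-2}$ that vanishes to order $1$. Hence the divisor has class $-2(v+w)$. The tangent bundle of the total space of $\NN$ therefore has equivariant first Chern class
$$8c_1(T)+3(v+w)=3w-5v.$$

The tangent bundle of $\Gr_5$ has first Chern class $15w-18v$. The rank $12$ bundle $(V\otimes W)/\mathcal K$ has a nondegenerate form with values in $\det W$, so its first Chern class is $6w$. Thus $c_1(\mathcal K)=3v-w$. By Lemma \ref{nets}, the normal bundle of $\YY_5^\circ$ in $\Gr_5$ has first Chern class $5w-6v$. Altogether
$$c_1(\NN)=(3w-5v)-(15w-18v)+(5w-6v)=7v-7w.$$
Substituting this into (\ref{theta5}) gives $\Theta=36(13w-16v)$.
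\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}
Let $m$ be large. Let $P_e^\circ\subset P$ be the set of schemes isomorphic to a member of $\YY_e^\circ$. It is open by the charts of Section \ref{punctual}, and it carries the bundles $V=\mm/\mm^2$ and $W=\mm^2$. It fibers over the Grassmannian of tangent spaces, and each fiber is a vector bundle over $\YY_e^\circ$. So the restriction
$$A^*_{\GL_m}(P_e^\circ)\to A^*_{\GL_e\times\GL_{m-e}}(\YY_e^\circ)$$
is an isomorphism. It factors through a chart. Hence the formulas of Proposition \ref{local} hold on $P_e^\circ$.

We compactify by a tower of Grassmann bundles, as in \cite{Ka2}. First choose a rank $e$ quotient $V$ of $T^*$, with kernel $V'$. Then choose a rank $8-e$ quotient $W$ of
$$(V'+\mm^2)/(\mm V'+\mm^3)\cong V'\oplus S^2V,$$
where $\mm$ is now the ideal of the origin in $T$. The kernel of $V'+\mm^2\to W$ is an ideal of colength $9$. The resulting smooth projective variety $\mathcal G_e$ maps to the Hilbert scheme, isomorphically over the schemes of type $(1,e,8-e)$. On it $B$ is an extension of $V$ by $W$. Denote the Chern roots of $V$ by $z_1,\dots,z_e$, and those of $W$ by $z_{e+1},\dots,z_8$.

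On $\mathcal G_5$ the map $S^2V\to W$ is surjective outside codimension $13$. By Lemma \ref{nets}, the locus where (\ref{skew}) has rank at most $12$ is therefore the closure of $P_5^\circ$, and is generically reduced of codimension $3$. By the formula for twisted skew degeneracy loci \cite{HT}, its class is $c_1c_2-c_3$ of $(V\otimes W)^*\otimes(\det W)^{1/2}$. In power sums this is $(p_1^3-p_3)/3$, evaluated at the fifteen roots $w/2-z_j-z_l$. This is the polynomial $\sigma$.

The complement in $P$ of the curvilinear locus, $P_4^\circ$ and $P_5^\circ$ has dimension less than $8(m-1)$. Indeed, by Lemma \ref{components} only the closure of $P_5^\circ$ needs checking, and it has dimension $8(m-1)+1$. Its boundary points of embedding dimension $5$ have codimension at least $2$. The others have $\mm^3=0$ and $\dim\mm^2\le2$, and were counted in the proof of that lemma. Excision now gives
$$\Theta=[C]+144\,[\mathcal G_4]+36\,(13w-16v)\,\sigma\cap[\mathcal G_5],$$
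after pushing forward to the punctual Hilbert scheme.

It remains to integrate. Let $\mathcal F$ be a bundle with Chern roots $\gamma$, and put $\chi_{\mathcal F}(z)=\prod(z-\gamma)$. Let $h$ be a symmetric polynomial in the roots of the tautological rank $r$ quotient of $\mathcal F$. Its push-forward from the Grassmann bundle is the coefficient of $(z_1\cdots z_r)^{-1}$ in the expansion at infinity of
$$h(z)\prod_{j<k}(z_k-z_j)\prod_{j=1}^r\frac{z_j^{r-j}}{\chi_{\mathcal F}(z_j)}$$
(see \cite{DP}). Apply this first to $V'\oplus S^2V$, for which
$$\chi(z)=\chi_{T^*}(z)\prod_{j\le k\le e}(z-z_j-z_k)\Big/\prod_{j\le e}(z-z_j),$$
and then to $T^*$. We have $e(B\otimes E)=\prod_j\chi_{E^*}(z_j)$ and $\chi_{E^*}(z)/\chi_{T^*}(z)=\sum_pc_pz^{\ell-1-p}$. The remaining factors multiply to $K_e$. So
$$\int_{\mathcal G_e}h\cdot e(B\otimes E)=\langle hK_e\rangle_\ell$$
for $h=1$ when $e=4$, and for $h=(13w-16v)\sigma$ when $e=5$. Proposition \ref{integral} completes the proof.
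\end{proof}

Every monomial $z^a$ of $K_4$ has $a_1+\dots+a_4\ge12$. Every monomial of $(13w-16v)\sigma K_5$ has $a_1+\dots+a_5\ge20$. So the first correction vanishes for $\ell\le2$, and the second vanishes for $\ell\le6$. The only permutation of $(3,3,3,3,-3,-3,-3,-3)$ that can occur is this vector itself, and it has coefficient $1$ in $K_4$. Therefore, for $\ell\ge3$,
\begin{equation}\label{twelve}
\text{the coefficient of } c_{\ell+3}^4\,c_{\ell-3}^4\text{ in }\Delta_8(\ell)\text{ is }144.
\end{equation}

\section{Higher multiple point formulas}

For large $i$ we have no list of the components of $P'$. Lemma \ref{three} still restricts the monomials to which they can contribute.

\begin{theorem}\label{depth}
For all $i\ge1$ and $\ell\ge1$, every monomial of depth at most $11$ has the same coefficient in $R_{A_0^{i+1}}(\ell)$ and in $(-1)^i\,i!\,R_{A_i}(\ell-1)$. The number $11$ cannot be replaced by $12$.
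\end{theorem}

\begin{proof}
The last statement follows from (\ref{twelve}). For the first, take $m$ large. Split $E$ as the sum of a space $E'$ of dimension $m-1$ and $\ell$ lines with weights $y_1,\dots,y_\ell$. Then $c=c'\prod(1+y_j)$, where $c'=c(E'-T)$, and
$$\Delta_i(\ell)=\int_\xi e(B\otimes E')\prod_{j=1}^\ell\ \sum_{p=0}^iy_j^{i-p}c_p(B).$$
Consider the coefficient of a monomial of degree $i\ell-h$ in the $y_j$. It is an equivariant class of degree $h$ on the vector space $J\otimes E'$. It is pushed forward from
$$\{(Z,\psi)\in P'\times(J\otimes E'):\psi|_Z=0\}.$$

We claim that the image of this set has codimension at least $12$. The set is a vector bundle over $P'$, so it is enough to consider a general member $Z$ of each component. The kernel of $d\psi_0$ contains the tangent space of $Z$, and so has dimension at least $3$ by Lemma \ref{three}. The maps $\C^m\to\C^{m-1}$ with kernel of dimension at least $4$ have codimension $4\cdot3=12$.

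If the kernel has dimension $3$, which is $6$ conditions, then $m-3$ combinations of the components of $\psi$ define a smooth threefold containing $Z$. Two other combinations have no linear part. By Lemma \ref{three}, their quadratic parts on the kernel are multiples of one square. Such pairs have $4$ parameters out of $12$. The codimension in this case is $6+8=14$. This proves the claim.

So the coefficient vanishes for $h\le11$, and $\Delta_i(\ell)$ has degree at most $i\ell-12$ in the $y_j$. Let $e_p(y)$ denote the elementary symmetric polynomials. The part of highest degree in $y$ of a monomial $c_{\mu_1}c_{\mu_2}\cdots$ of degree $i\ell$ is
$$\prod_je_{\min(\mu_j,\ell)}(y)\;c'_{\max(\mu_j-\ell,0)}.$$
Its degree in $y$ is $i\ell$ minus the depth. It is a monomial in $e_1,\dots,e_\ell,c'_1,\dots,c'_{i\ell}$, which are algebraically independent for large $m$, and it determines $\mu$. So the terms of smallest depth in $\Delta_i(\ell)$ cannot cancel. Their depth is therefore at least $12$.
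\end{proof}

\section{Another multisingularity formula}\label{another}

Corollary \ref{divisor} also allows two of the points to collide. For $i=2$ the next theorem gives Kazarian's formula for $A_1A_0$, recalled in \cite[Section 4]{MR}.

\begin{theorem}
Let $1\le i\le8$. Substitute $c_j+yc_{j-1}$ for $c_j$ in
$$-\frac{2}{i(i+1)}\,R_{A_0^{i+1}}(\ell+1).$$
The coefficient of $y^{i-1}$ in the result is $R_{A_1A_0^{i-1}}(\ell)$.
\end{theorem}

\begin{proof}
By Corollary \ref{divisor}, the discriminant on $H$ vanishes along two divisors. A general member of $D_1$ has one double point, at the origin. A general member of $D_2$ has one double point elsewhere; $D_2$ is empty for $i=1$. The local models $x(x-a)$ and $x^2-a$ give the orders of vanishing, so
$$2[D_1]+[D_2]=-2c_1(B)\cap[H].$$

Write $R=R_{A_1A_0^{i-1}}(\ell)$. A general member of either divisor is again cut out by $m+\ell$ general equations. So the argument for (\ref{euler}) applies to $D_1$ and $D_2$. It yields the loci of type $A_1A_0^{i-1}$ whose distinguished point has type $A_1$ and $A_0$, respectively. By (\ref{mR}) their classes are $R/(i-1)!$ and $(i-1)R/(i-1)!$. Hence
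$$\frac{i+1}{(i-1)!}\,R=-2(-1)^i\int_\Theta c_1(B)\,e(B\otimes E).$$
Now add a line of weight $y$ to $E$ in Proposition \ref{integral}. The coefficient of $y^{i-1}$ in $R_{A_0^{i+1}}(\ell+1)$ is $(-1)^i\,i!$ times the same integral.
\end{proof}

\end{document}
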